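\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{mydef}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{obs}[teo]{Remark}
\newtheorem{notat}[teo]{Notation}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bo}{\mathbf{o}}

\begin{document}

\title[Zassenhaus Lie algebras of even Artin groups]{Zassenhaus Lie algebras of even Artin groups at the prime two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20E18, 20F40}

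\begin{abstract}
We prove that the presentation of the Zassenhaus Lie algebra known for Artin groups of type FC does not hold for all Artin groups: at the prime $2$ it fails for an even Artin group on four generators. We also prove that at this prime it holds, together with cohomological completeness, for every Artin group whose labels are multiples of $4$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide whether the Zassenhaus Lie algebra of every Artin group is presented by the initial forms of the Artin relations. We show that it is not.

Let $\Gamma$ be a finite simple graph with vertex set $V$ and edge set $E$, in which each edge $e$ carries an integer label $m_e\geq 2$. The \textbf{Artin group} $A_\Gamma$ is generated by $V$ and has one relation $sts\cdots=tst\cdots$ for each edge $e=\{s,t\}$, both sides having length $m_e$. The graph and the group are called \textbf{right-angled} if all the labels are $2$, \textbf{even} if all of them are even and \textbf{large} if none of them is $2$. They are of \textbf{type FC} if every complete subgraph defines a finite Coxeter group. In the even case the presentation reads
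\begin{equation}\label{presentation}
A_\Gamma=\langle V\mid (st)^{m_e/2}=(ts)^{m_e/2},\ e=\{s,t\}\in E\rangle .
\end{equation}

Fix a prime $p$, and let $\omega$ be the augmentation ideal of the group algebra $\F_pG$ of a finitely generated group $G$. The subgroups $G_{(n)}=G\cap(1+\omega^n)$ form the Zassenhaus filtration of $G$, and
$$L_p(G)=\bigoplus_{n\geq 1}G_{(n)}/G_{(n+1)}$$
is a restricted Lie algebra, the \textbf{Zassenhaus Lie algebra} of $G$. It depends only on the pro-$p$ completion $\widehat G$. The group $G$ is \textbf{cohomologically $p$-complete} if the map $H^*(\widehat G,\F_p)\to H^*(G,\F_p)$ is an isomorphism.

For right-angled Artin groups these notions are well understood. The Lie algebra has the same presentation as the group (see the account by Bartholdi, H\"arer and Schick \cite{BHS}), and Lorensen \cite{Lorensen} proved cohomological $p$-completeness. Escart\'in Ferrer, Leoni and Mart\'inez P\'erez \cite{ELM} have recently taken up the general case. They show that every Artin group has the same pro-$p$ completion as an even one, so we assume from now on that $\Gamma$ is even. Let $q_e$ be the largest power of $p$ dividing $m_e/2$, and let $\Gamma_p$ be obtained from $\Gamma$ by replacing each label $m_e$ with $2q_e$. If $\Gamma_p$ is of type FC, then by \cite[Theorem C]{ELM}
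\begin{equation}\label{expected}
L_p(A_\Gamma)=\langle\, \bs,\ s\in V\mid [(\bs+\bt)^{q_e},\bt]=0,\ e=\{s,t\}\in E\,\rangle ,
\end{equation}
where $\bs$ is the class of $s$ in degree one and the power is an iterate of the $p$-operation. We call \eqref{expected} the \textbf{expected presentation}. Under the same hypothesis, \cite[Theorem D]{ELM} says that $A_{\Gamma_p}$ is cohomologically $p$-complete and \textbf{$p$-Magnus}. The latter means that the group embeds in the completed restricted enveloping algebra of its Zassenhaus Lie algebra, and that the embedding extends to an isomorphism of filtered algebras defined on the completed group algebra.

The relations in \eqref{expected} hold for every even $\Gamma$. The results of \cite{ELM} leave open whether they always suffice, and whether $A_{\Gamma_p}$ is always $p$-Magnus. Both questions have a negative answer. Let $\Theta$ be the complete graph on $a_1,a_2,a_3,b$ with label $2$ on the edges $\{a_i,a_j\}$ and label $4$ on the edges $\{a_i,b\}$.

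\begin{thmx}\label{TA}
If an even graph $\Gamma$ contains $\Theta$ as a full subgraph, then $L_2(A_\Gamma)$ does not have the expected presentation. Moreover, $A_\Theta$ is not $2$-Magnus.
\end{thmx}

On the other hand, the expected presentation holds far beyond type FC. The next theorem places no restriction on the underlying graph, whereas a large graph of type FC cannot contain a triangle.

\begin{thmx}\label{TB}
Suppose that all the labels of $\Gamma$ are multiples of $4$. Then $L_2(A_\Gamma)$ has the expected presentation, the pro-$2$ completion of $A_\Gamma$ has cohomological dimension at most $2$, and $A_\Gamma$ is cohomologically $2$-complete.
\end{thmx}

We prove Theorem \ref{TB} for a wider class of graphs. It follows that the expected presentation holds at $p=2$ for all even Artin groups on at most three generators, so the example in Theorem \ref{TA} has the smallest possible rank. We do not treat odd primes, and we do not decide whether $A_\Theta$ is cohomologically $2$-complete.

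In Section \ref{S2} we pass to associative algebras and recall a theorem on mild pro-$p$ groups. Section \ref{S3} gives a way to recognize non-zero elements of the algebra defined by the expected presentation for $\Theta$. In Section \ref{S4} we find a relation among the conjugates of $b$ in $A_\Theta$ and compute its effect in degree $7$. Theorem \ref{TA} is proved in Section \ref{S5} and Theorem \ref{TB} in Section \ref{S6}.

\section{Graded algebras of even Artin groups}\label{S2}

Throughout, square brackets denote the commutator $[x,y]=xy-yx$ of an associative algebra. We write $\gr\F_pG=\bigoplus_n\omega^n/\omega^{n+1}$. By a theorem of Quillen \cite{Quillen}, this is the restricted enveloping algebra of $L_p(G)$.

\begin{notat}
Let $\F_p\langle V\rangle$ be the free associative algebra on the letters $\bs$, $s\in V$, and let $\F_p\langle\!\langle V\rangle\!\rangle$ be its completion. For an edge $e=\{s,t\}$ put
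$$x_e=\bs+\bt,\qquad \rho_e=[x_e^{q_e},\bt].$$
Exchanging $s$ and $t$ only changes the sign of $\rho_e$. We define
$$R_\Gamma=\F_p\langle V\rangle/(\rho_e,\ e\in E).$$
\end{notat}

The substitution $s\mapsto 1+\bs$ identifies the completed group algebra $\F_p[[A_\Gamma]]$ with the quotient of $\F_p\langle\!\langle V\rangle\!\rangle$ by the closed ideal generated by the elements $r-1$, where $r$ runs over a set of defining relators. The \textbf{initial form} of a non-zero series is its non-zero homogeneous component of lowest degree. The algebra $\gr\F_pA_\Gamma$ is the quotient of $\F_p\langle V\rangle$ by the span of the initial forms of all the elements of that ideal.

\begin{lem}\label{initial}
The relation of $A_\Gamma$ associated to an edge $e$ can be written as $r_e=1$, where $r_e-1$ has initial form $\rho_e$. Hence there is a surjection of graded algebras
$$\pi_\Gamma\colon R_\Gamma\longrightarrow\gr\F_pA_\Gamma .$$
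The Lie algebra $L_p(A_\Gamma)$ has the expected presentation if and only if $\pi_\Gamma$ is injective.
\end{lem}

\begin{proof}
Let $e=\{s,t\}$, $k=m_e/2$ and $z=(st)^k$. Since $(ts)^k=tzt^{-1}$, the relation is equivalent to $ztz^{-1}t^{-1}=1$. We have $(st)^{q_e}=1+(\bs+\bt+\bs\bt)^{q_e}$, so $z-1$ has initial form $(k/q_e)x_e^{q_e}$, and $k/q_e$ is prime to $p$. The element $\rho_e$ is non-zero because it contains the monomial $\bs^{q_e}\bt$. Thus $ztz^{-1}t^{-1}-1$ has initial form $(k/q_e)\rho_e$. Replacing $z$ by the power of it which makes this scalar equal to $1$ would not change the pro-$p$ completion, and for $p=2$, the only case we use, the scalar is already $1$. For odd $p$ the first assertion is to be read up to this scalar.

The algebra $R_\Gamma$ is the restricted enveloping algebra of the right-hand side of \eqref{expected}. By the Poincar\'e--Birkhoff--Witt theorem, a surjection of restricted Lie algebras is bijective if and only if it induces a bijection of the restricted enveloping algebras. The last assertion follows from Quillen's theorem.
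\end{proof}

We will need the following result about mild pro-$p$ groups. It goes back to the work of Anick \cite{Anick} and Labute \cite{Labute}, and in this form it is due to Forr\'e \cite{Forre} and G\"artner \cite{Gartner}.

\begin{teo}\label{mild}
Let $H$ be the pro-$p$ group with $d$ generators and relators $r_1,\dots,r_m$, where $r_i-1$ has an initial form $\rho_i$ of degree $n_i\geq 2$. Suppose that the quotient $R$ of the free associative algebra by the ideal $(\rho_1,\dots,\rho_m)$ has Hilbert series
$$\Big(1-dz+\sum_{i=1}^m z^{n_i}\Big)^{-1}.$$
Then the natural map $R\to\gr\F_p[[H]]$ is an isomorphism, $H$ has cohomological dimension at most $2$, and $\dim H^2(H,\F_p)=m$.
\end{teo}

From now on $p=2$. Note that in characteristic $2$ we have $[x,y]=[y,x]$ and $[x^2,y]=[x,[x,y]]$, and that the square of a derivation is a derivation.

\section{Technical results about the algebra $R_\Theta$}\label{S3}

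The algebra $R_\Theta$ is generated by $\ba_1,\ba_2,\ba_3,\bb$. Expanding $[(\ba_i+\bb)^2,\bb]$, we see that its defining relations are
\begin{equation}\label{RTheta}
[\ba_i,\ba_j]=0,\qquad [\ba_i,[\ba_i,\bb]]=[[\ba_i,\bb],\bb].
\end{equation}
For $I\subseteq\{1,2,3\}$ let $\bb_I=\big(\prod_{i\in I}\ad\ba_i\big)(\bb)$. In this section we give a sufficient condition for a polynomial in the $\bb_I$ to be non-zero.

\begin{notat}
Let $T$ be the free associative algebra over $\F_2$ on eight letters $B_I$, $I\subseteq\{1,2,3\}$. We write $B=B_\emptyset$, $B_{13}=B_{\{1,3\}}$, and so on. Given $f\in T$, let $f(\bb)\in R_\Theta$ be the result of substituting $\bb_I$ for $B_I$. Let $T^{(k)}$ be the subalgebra generated by the $B_I$ with $k\notin I$.

The \textbf{weight} of a monomial $B_{I_1}\cdots B_{I_w}$ is $w$. Its \textbf{type} is $(n_1,n_2,n_3)$, where $n_i$ is the number of the sets $I_1,\dots,I_w$ that contain $i$. Its \textbf{degree} is $w+n_1+n_2+n_3$. We denote by $T_{\geq 4}$ the span of the monomials of weight at least $4$.
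\end{notat}

\begin{mydef}
For $i=1,2,3$, let $D_i$ and $\bar D_i$ be the derivations of $T$ given by $D_iB_I=\bar D_iB_I=B_{I\cup\{i\}}$ if $i\notin I$, and by
$$D_iB_I=\sum_{i\in J\subseteq I}[B_J,B_{I\setminus J}],\qquad \bar D_iB_I=0\qquad\text{if } i\in I.$$
For $i\neq j$ put $C_{ij}=[B,[B_i,B_j]]$.
\end{mydef}

The derivation $\bar D_i$ preserves the weight and $D_i-\bar D_i$ raises it by one. Evaluating on the generators shows that the $\bar D_i$ commute with each other and that $\bar D_i^2=0$.

\begin{lem}\label{commutators}
Let $\{i,j,k\}=\{1,2,3\}$. The derivation $D_iD_j-D_jD_i$ kills $B_I$ unless $I$ contains both $i$ and $j$. It sends $B_{ij}$ to $C_{ij}$ and $B_{123}$ to $\bar D_kC_{ij}$.
\end{lem}

\begin{proof}
Suppose that $j\notin I$. If $i\notin I$, both compositions send $B_I$ to $B_{I\cup\{i,j\}}$. If $i\in I$, then the Leibniz rule gives
$$D_jD_iB_I=\sum_{i\in J\subseteq I}\big([B_{J\cup\{j\}},B_{I\setminus J}]+[B_J,B_{(I\setminus J)\cup\{j\}}]\big)=D_iB_{I\cup\{j\}}=D_iD_jB_I .$$
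This proves the first assertion. Next, $D_iB_{ij}=D_jB_{ij}=[B_i,B_j]+[B_{ij},B]$. Applying $D_j$, the term $[B_{ij},B_j]$ appears twice and cancels, and we are left with
$$D_jD_iB_{ij}=[B_i,[B_j,B]]+[[B_i,B_j],B]+[[B_{ij},B],B].$$
The last two terms are symmetric in $i$ and $j$. By the Jacobi identity,
$$(D_iD_j-D_jD_i)B_{ij}=[B_i,[B_j,B]]+[B_j,[B_i,B]]=C_{ij}.$$
Finally, $T^{(k)}$ is stable under $D_i$ and $D_j$, and by the first assertion $D_k$ commutes with both of them on $T^{(k)}$. As $B_{123}=D_kB_{ij}$, the image of $B_{123}$ is $D_kC_{ij}=\bar D_kC_{ij}$.
\end{proof}

\begin{mydef}
Let $N$ be the span of the elements $\big(\prod_{l\in L}\bar D_l\big)C_{ij}$, where $i\neq j$ and $L\subseteq\{1,2,3\}$. We put $\mathcal I=N+T_{\geq4}$.
\end{mydef}

The space $N$ lies in weight $3$ and is stable under the $\bar D_i$. Therefore $\mathcal I$ is a two-sided ideal of $T$, stable under the $D_i$.

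\begin{lem}\label{module}
If $f\in T$ and $f(\bb)=0$, then $f\in\mathcal I$.
\end{lem}

\begin{proof}
For $y\in T$, let $\ell_y$ denote left multiplication by $y$ on $T/\mathcal I$. We have $[D_i,\ell_y]=\ell_{D_iy}$. By Lemma \ref{commutators}, the derivations induced by the $D_i$ on $T/\mathcal I$ commute. Also $D_iD_iB=[B_i,B]=[D_iB,B]$. Hence the operators $D_i$ and $\ell_B$ satisfy \eqref{RTheta}, and $T/\mathcal I$ becomes an $R_\Theta$-module in which $\ba_i$ acts as $D_i$ and $\bb$ as $\ell_B$. The element $\bb_I$ acts as $\ell_{B_I}$, so $f(\bb)$ sends $1$ to the class of $f$.
\end{proof}

\begin{mydef}
For $f\in T$, let $\mu(f)$ be the sum of the coefficients in $f$ of the monomials $B_{13}B_{23}$ and $B_3B_{123}$. Let $\lambda(f)$ be the sum of the coefficients of $BB_{13}B_{23}$ and $BB_3B_{123}$.
\end{mydef}

The last two monomials have weight $3$, type $(1,1,2)$ and degree $7$.

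\begin{prop}\label{nonzero}
If $f\in T$ and $\lambda(f)=1$, then $f(\bb)\neq0$ in $R_\Theta$.
\end{prop}

\begin{proof}
By Lemma \ref{module} it is enough to see that $\lambda$ vanishes on $\mathcal I$. It clearly vanishes on $T_{\geq4}$. The elements spanning $N$ are homogeneous with respect to the type, and the only ones of type $(1,1,2)$ are $\bar D_2\bar D_3C_{13}$ and $\bar D_1\bar D_3C_{23}$. The sum of the monomials beginning with the letter $B$ is, respectively,
\begin{align*}
B\cdot\bar D_2\bar D_3[B_1,B_3]&=B\big([B_{123},B_3]+[B_{13},B_{23}]\big),\\
B\cdot\bar D_1\bar D_3[B_2,B_3]&=B\big([B_{123},B_3]+[B_{23},B_{13}]\big).
\end{align*}
In both cases $\lambda$ takes the value $1+1=0$.
\end{proof}

\section{Technical key result}\label{S4}

We now work in the kernel of the retraction $A_\Theta\to\langle a_1,a_2,a_3\rangle$ that kills $b$. It is generated by conjugates of $b$, and as in \cite{Blasco} we rewrite the even Artin relations as conjugation relations among them. For large even Artin groups, Blasco-Garc\'ia \cite{Blasco} uses such relations to eliminate generators and shows that the kernel is free. In our case one conjugate can be eliminated in two ways, and comparing them produces a relation.

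\begin{notat}
Let $\alpha_i$ be the automorphism $y\mapsto a_iya_i^{-1}$ of $\F_2A_\Theta$. These three automorphisms commute. For $I\subseteq\{1,2,3\}$ put
$$g_I=\Big(\prod_{i\in I}\alpha_i\Big)(b),\qquad \beta_I=\Big(\prod_{i\in I}(\alpha_i-1)\Big)(b-1).$$
We write $\beta=\beta_\emptyset$. Given $f\in T$, let $f(\beta)$ be the result of substituting $\beta_I$ for $B_I$.
\end{notat}

\begin{obs}\label{beta}
\normalfont We will use the following facts.
\begin{enumerate}[(i)]
\item $g_I-1=\sum_{J\subseteq I}\beta_J$.
\item If $k\notin I$, then $\alpha_k(\beta_I)=\beta_I+\beta_{I\cup\{k\}}$.
\item Since $(\alpha_i-1)(y)=[a_i-1,y]a_i^{-1}$, we have $\beta_I\in\omega^{|I|+1}$, and its class modulo $\omega^{|I|+2}$ is $\pi_\Theta(\bb_I)$. So if $f\in T$ is homogeneous of degree $n$, then $f(\beta)\in\omega^n$, and its class modulo $\omega^{n+1}$ is $\pi_\Theta(f(\bb))$.
\end{enumerate}
\end{obs}

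\begin{lem}\label{relation}
Let $i\neq j$, $u=g_jg_{ij}^{-1}$ and $v=g_ig_{ij}^{-1}$. Then $b$ commutes with $uvu^{-1}v^{-1}$.
\end{lem}

\begin{proof}
The relation $a_iba_ib=ba_iba_i$ is equivalent to
$$\alpha_i^2(b)=\alpha_i(b)^{-1}\,b\,\alpha_i(b).$$
Applying $\alpha_j$ to it gives $\alpha_i^2\alpha_j(b)=g_{ij}^{-1}g_jg_{ij}$, and in the same way $\alpha_i\alpha_j^2(b)=g_{ij}^{-1}g_ig_{ij}$. Applying $\alpha_j^2$ to it gives
$$\alpha_i^2\alpha_j^2(b)=\big(\alpha_i\alpha_j^2(b)\big)^{-1}\,g_j^{-1}\,b\,g_j\,\big(\alpha_i\alpha_j^2(b)\big)=h^{-1}bh,\qquad h=g_jg_{ij}^{-1}g_ig_{ij}.$$
Exchanging $i$ and $j$, the same element equals $h'^{-1}bh'$ with $h'=g_ig_{ij}^{-1}g_jg_{ij}$. Hence $b$ commutes with $hh'^{-1}$. As $h=uvg_{ij}^2$ and $h'=vug_{ij}^2$, we have $hh'^{-1}=uvu^{-1}v^{-1}$.
\end{proof}

\begin{lem}\label{expansion}
Let $\{i,j,k\}=\{1,2,3\}$ and $Q_{ij}=[B_i+B_{ij},B_j+B_{ij}]$. There is an element $E_{ij}\in T^{(k)}$, all of whose monomials have weight at least $4$ and degree at least $6$, such that
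$$\big([B,Q_{ij}]+E_{ij}\big)(\beta)\in\omega^8 .$$
\end{lem}

\begin{proof}
With $u$ and $v$ as in Lemma \ref{relation}, Remark \ref{beta} (i) gives
$$u-1=(\beta_i+\beta_{ij})g_{ij}^{-1},\qquad v-1=(\beta_j+\beta_{ij})g_{ij}^{-1}.$$
Since $uvu^{-1}v^{-1}-1=[u-1,v-1]u^{-1}v^{-1}$, that lemma says that
\begin{equation}\label{exact}
\Big[\beta,\ \big[(\beta_i+\beta_{ij})g_{ij}^{-1},(\beta_j+\beta_{ij})g_{ij}^{-1}\big]\,u^{-1}v^{-1}\Big]=0 .
\end{equation}
By the geometric series, each of $g_{ij}^{-1}$, $u^{-1}$ and $v^{-1}$ is congruent modulo $\omega^8$ to $1$ plus a polynomial without constant term in the $\beta_I$, $I\subseteq\{i,j\}$. Substitute these expressions in \eqref{exact} and expand. Choosing the term $1$ every time gives $[B,Q_{ij}](\beta)$. Any other monomial contains the factor $\beta$, two factors of degree at least $2$, and at least one further factor.
\end{proof}

\begin{prop}\label{key}
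There is an element $f\in T$, homogeneous of degree $7$, such that $\lambda(f)=1$ and $\pi_\Theta(f(\bb))=0$.
\end{prop}

\begin{proof}
Let $\theta_k\colon T^{(k)}\to T$ be the algebra homomorphism sending $B_I$ to $B_I+B_{I\cup\{k\}}$. By Remark \ref{beta} (ii), we have $(\theta_ky)(\beta)=\alpha_k(y(\beta))$ for $y\in T^{(k)}$. The map $\theta_k-1$ preserves the weight and raises the degree by at least one, and the part of it that raises the degree by exactly one is $\bar D_k$. In the sums below, $k$ runs over $1,2,3$ and $i<j$ are the other two indices. Put
$$\Sigma=\sum_{k}(\theta_k-1)\big([B,Q_{ij}]+E_{ij}\big).$$
The ideal $\omega^8$ is stable under the $\alpha_k$, so $\Sigma(\beta)\in\omega^8$ by Lemma \ref{expansion}.

We claim that $\Sigma$ has no terms of degree less than $7$. The element $[B,Q_{ij}]+E_{ij}$ is the sum of $C_{ij}$, which has degree $5$, and of terms of degree at least $6$. So the only possible such term is
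$$\sum_k\bar D_kC_{ij}=\sum_k[B_k,[B_i,B_j]]+\Big[B,\ \sum_k\big([B_{ik},B_j]+[B_i,B_{jk}]\big)\Big].$$
The first sum is zero by the Jacobi identity. In the second, each of $[B_{12},B_3]$, $[B_{13},B_2]$ and $[B_{23},B_1]$ occurs twice. This proves the claim.

Let $f$ be the component of degree $7$ of $\Sigma$. By the claim and Remark \ref{beta} (iii), $\pi_\Theta(f(\bb))=0$. It remains to compute $\lambda(f)=\lambda(\Sigma)$. The $E_{ij}$ do not contribute, because of their weight. The letter $B$ does not occur in $Q_{ij}$ or in $\theta_kQ_{ij}$, and $\mu(Q_{ij})=0$ because $Q_{ij}\in T^{(k)}$. Hence $\lambda(\Sigma)=\sum_k\mu(\theta_kQ_{ij})$. Now
\begin{align*}
\theta_3Q_{12}&=[B_1+B_{12}+B_{13}+B_{123},\ B_2+B_{12}+B_{23}+B_{123}],\\
\theta_2Q_{13}&=[B_1+B_{13}+B_{12}+B_{123},\ B_3+B_{13}+B_{23}+B_{123}],\\
\theta_1Q_{23}&=[B_2+B_{23}+B_{12}+B_{123},\ B_3+B_{23}+B_{13}+B_{123}].
\end{align*}
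The monomial $B_{13}B_{23}$ has coefficient $1$ in all three. The monomial $B_3B_{123}$ has coefficient $0$ in the first and $1$ in the other two. Thus $\lambda(f)=3+2=1$ in $\F_2$.
\end{proof}

\section{Failure of the expected presentation}\label{S5}

We can now prove the two assertions of Theorem \ref{TA}.

\begin{teo}\label{failure}
If an even graph $\Gamma$ contains $\Theta$ as a full subgraph, then $\pi_\Gamma$ is not injective in degree $7$. In particular, $L_2(A_\Gamma)$ does not have the expected presentation.
\end{teo}

\begin{proof}
Let $f$ be given by Proposition \ref{key}. Then $f(\bb)$ lies in the kernel of $\pi_\Theta$, and it is non-zero by Proposition \ref{nonzero}. The inclusion $\Theta\subseteq\Gamma$ induces maps $R_\Theta\to R_\Gamma$ and $\gr\F_2A_\Theta\to\gr\F_2A_\Gamma$ compatible with $\pi_\Theta$ and $\pi_\Gamma$. The first one is injective. Indeed, $\rho_e$ vanishes when either of its two variables is set to zero, so killing the generators outside $\Theta$ defines a left inverse. Hence the image of $f(\bb)$ is a non-zero element of $\ker\pi_\Gamma$. Lemma \ref{initial} gives the last assertion.
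\end{proof}

\begin{teo}\label{Magnus}
The algebra $\F_2[[A_\Theta]]$ is not isomorphic, as a filtered algebra, to the completion of $\gr\F_2A_\Theta$. In particular, $A_\Theta$ is not $2$-Magnus.
\end{teo}

\begin{proof}
Let $\mathfrak m$ be the ideal generated by the four letters, in the free algebra or in its completion. Write
$$\F_2[[A_\Theta]]=\F_2\langle\!\langle V\rangle\!\rangle/K,\qquad \gr\F_2A_\Theta=\F_2\langle V\rangle/J,\qquad R_\Theta=\F_2\langle V\rangle/J_0 .$$
The closed ideal $K$ is generated by the six elements $r_e-1$ of Lemma \ref{initial}. We will show that $J$ needs at least seven generators.

First, $J$ and $J_0$ agree in degrees at most $3$. To see this, write an element of $K$ as $\sum_ec_e(r_e-1)+y$, with $c_e\in\F_2$ and $y$ in the closure of $\mathfrak mK+K\mathfrak m$. Then $y\in\mathfrak m^3$ and its component of degree $3$ lies in $J_0$. The component of degree $2$ of our element is $\sum c_e\rho_e$, the sum being over the three edges with label $2$, so it lies in $J_0$. If it vanishes, then these three coefficients vanish, and the component of degree $3$ lies in $J_0$.

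It follows that the six elements $\rho_e$ are linearly independent modulo $\mathfrak mJ+J\mathfrak m$. This is clear for the quadratic ones. For the cubic ones, note that $\ba_i^2\bb$ occurs in exactly one of them, and in no element of the ideal generated by the quadratic ones. By Theorem \ref{failure} we have $J\neq J_0$. In the lowest degree where they differ, which is at least $4$, the space $\mathfrak mJ+J\mathfrak m$ is contained in $J_0$. Therefore
\begin{equation}\label{seven}
\dim J/(\mathfrak mJ+J\mathfrak m)\geq7 .
\end{equation}

Suppose that the two filtered algebras in the statement are isomorphic. Lift the isomorphism to a continuous endomorphism of $\F_2\langle\!\langle V\rangle\!\rangle$. Both $K$ and $J$ are contained in $\mathfrak m^2$, so the lift is bijective on $\mathfrak m/\mathfrak m^2$ and is an automorphism. It carries $K$ onto the closure of $J$. This closure is then generated by six elements as a closed ideal, contradicting \eqref{seven}.
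\end{proof}

\section{Large even Artin groups and triangle graphs}\label{S6}

In this section we prove Theorem \ref{TB}. The point is that in characteristic $2$ all the linear forms $x_e$ lie in one hyperplane.

\begin{mydef}
Let $\Gamma$ be an even graph. An edge is \textbf{thick} if its label is a multiple of $4$, that is, if $q_e\geq2$, and it is \textbf{thin} otherwise. A \textbf{block} is a connected component of the graph formed by all the vertices and the thin edges. We say that $\Gamma$ is \textbf{admissible} if:
\begin{enumerate}[(a)]
\item every block is a tree, and no thick edge has both ends in the same block;
\item for any two different blocks, the edges between them form a forest.
\end{enumerate}
\end{mydef}

\begin{ex}\label{examples}
\normalfont If all the labels are multiples of $4$, the blocks are single vertices and $\Gamma$ is admissible. A triangle with exactly one thin edge is also admissible. The graph $\Theta$ is not.
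\end{ex}

\begin{lem}\label{independent}
Let $\Gamma$ be admissible. If $\sum_{e\in E}x_e^{q_e}c_e=0$ with $c_e\in\F_2\langle V\rangle$, then all the $c_e$ are zero.
\end{lem}

\begin{proof}
Let $W$ be the span of the letters and $X\subseteq W$ the span of the $x_e$ with $e$ thin. The quotient $W/X$ has a basis indexed by the blocks. Denote by $\bar x_e$ the class of $x_e$ in it.

We claim that the tensors $\bar x_e\otimes x_e\in(W/X)\otimes W$, for $e$ thick, are linearly independent. Suppose that their sum over a set $S$ of thick edges is zero. By (a), if $e$ is thick, then $\bar x_e$ is the sum of two different basis vectors. Let $\Lambda$ be a block and $s$ a vertex outside $\Lambda$. The coefficient of $\Lambda\otimes\bs$ in our sum is the number modulo $2$ of edges of $S$ joining $s$ to $\Lambda$, so this number is even. Hence the edges of $S$ between two given blocks form a graph in which every vertex has even degree. By (b) this graph is a forest, so it has no edges. Thus $S$ is empty, proving the claim.

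We may assume that the relation in the statement is homogeneous. Regard it as an equality of tensors and project the first factor to $W/X$. The thin edges disappear and we get
$$\sum_{e\text{ thick}}\bar x_e\otimes x_e\otimes x_e^{q_e-2}c_e=0 .$$
By the claim, $x_e^{q_e-2}c_e=0$, and so $c_e=0$, for every thick edge. We are left with $\sum_{e\text{ thin}}x_ec_e=0$. By (a) the thin edges form a forest, so their forms $x_e$ are linearly independent and the remaining $c_e$ vanish too.
\end{proof}

\begin{prop}\label{Hilbert}
If $\Gamma$ is admissible, then $R_\Gamma$ has Hilbert series
$$\Big(1-|V|z+\sum_{e\in E}z^{q_e+1}\Big)^{-1}.$$
\end{prop}

\begin{proof}
We follow Anick's method \cite{Anick} of finding leading monomials without overlaps. Fix a vertex $o$ and put $u_s=\bs+\bo$. As free generators of $\F_2\langle V\rangle$ we take $\bo$ and the $u_s$ with $s\neq o$. Let $U$ be the subalgebra generated by the $u_s$. For $e=\{s,t\}$ we have $x_e=u_s+u_t$, so $y_e=x_e^{q_e}$ lies in $U$ and
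\begin{equation}\label{rho}
\rho_e=\bo y_e+y_e\bo+[y_e,u_t].
\end{equation}
Order the monomials in the new generators by length, and then lexicographically from the left, with $\bo$ as the largest letter. Order the edges so that $q_e$ is non-decreasing.

We define by induction homogeneous elements
$$y'_e=y_e+\sum_{e'<e}y_{e'}c_{ee'},\qquad c_{ee'}\in U,$$
of degree $q_e$, with leading monomials $w_e$. Start with $y_e$. As long as the leading monomial has the form $w_{e'}w$ with $e'<e$, subtract $y'_{e'}w$. This lowers the leading monomial, so the process stops, and by Lemma \ref{independent} it never produces zero. Since the degrees are non-decreasing, none of the words $w_e$ is a prefix of another.

The elements $\rho'_e=\rho_e+\sum_{e'<e}\rho_{e'}c_{ee'}$ generate the same ideal as the $\rho_e$. By \eqref{rho}, the sum of the monomials of $\rho'_e$ beginning with $\bo$ is $\bo y'_e$. So the leading monomial of $\rho'_e$ is $\bo w_e$. In these words the letter $\bo$ occurs only in the first position. Hence none of them is a subword of another, and no proper suffix of one of them is a prefix of one of them. By the diamond lemma \cite{Bergman}, the words having no subword $\bo w_e$ form a basis of $R_\Gamma$. We call them reduced.

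Let $P(z)$ be the generating function of the reduced words. A letter followed by a reduced word is either reduced or of the form $\bo w_ew$, for a unique edge $e$ and a unique reduced word $w$. Conversely, $w_ew$ is reduced whenever $w$ is, because $w_e$ does not contain $\bo$. Therefore
$$P(z)=1+|V|zP(z)-\sum_{e\in E}z^{q_e+1}P(z),$$
as required.
\end{proof}

In view of Example \ref{examples}, the next result contains Theorem \ref{TB}.

\begin{teo}\label{admissible}
Let $\Gamma$ be admissible. Then $L_2(A_\Gamma)$ has the expected presentation, the pro-$2$ completion $\widehat{A_\Gamma}$ has cohomological dimension at most $2$, and $A_\Gamma$ is cohomologically $2$-complete.
\end{teo}

\begin{proof}
By Lemma \ref{initial} and Proposition \ref{Hilbert}, Theorem \ref{mild} applies to $\widehat{A_\Gamma}$ with the relators $r_e$. It gives the first two assertions, and also $\dim H^2(\widehat{A_\Gamma},\F_2)=|E|$.

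Consider the maps $H^n(\widehat{A_\Gamma},\F_2)\to H^n(A_\Gamma,\F_2)$. They are bijective for $n\leq1$. For $n=2$ the map is injective: an extension of $\widehat{A_\Gamma}$ by $\F_2$ is a pro-$2$ group, so a splitting over $A_\Gamma$ extends to $\widehat{A_\Gamma}$. As $A_\Gamma$ has a presentation with $|E|$ relators, this map is bijective.

By (a), a triangle of $\Gamma$ has at most one thin edge. So two of its labels are at least $4$, and the sum of the reciprocals of its three labels is at most $1$. Charney and Davis \cite{CD} proved that an Artin group in which all the triangles satisfy this inequality has cohomological dimension at most $2$. Hence both sides vanish for $n\geq3$.
\end{proof}

\begin{ex}
\normalfont Let $\Gamma$ be the complete graph on $n\geq3$ vertices with all the labels equal to $4$. It is not of type FC, and $\gr\F_2A_\Gamma$ has Hilbert series $\big(1-nz+\binom n2z^3\big)^{-1}$.
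\end{ex}

\begin{corol}
If $\Gamma$ is an even graph with at most three vertices, then $L_2(A_\Gamma)$ has the expected presentation.
\end{corol}

\begin{proof}
A triangle with at most one thin edge is admissible, so Theorem \ref{admissible} applies to it. If $\Gamma$ is a triangle with at least two thin edges, or is not a triangle, then $\Gamma_2$ is of type FC and the result is \cite[Theorem C]{ELM}.
\end{proof}

\end{document}
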